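\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Acyc}{\calA_{\mathrm{cyc}}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\e}{\mathbf{e}}

\title{A short proof of optimal regret for dynamic matching\\ with static priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

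\begin{document}
\maketitle

\begin{abstract}
We consider two-way dynamic matching with general position gap $\epsilon$. Kerimov, Qian, Yang, and Yu proved that their General Priority ($\GP$) policy is positive recurrent and has all-time regret $O(\epsilon^{-1})$. We give a short, self-contained proof of this theorem. The proof is pathwise and treats trees and odd cycles with the same inequality, obtained by going back to the last time at which all children of a type had empty queues. On a cycle, iterating this inequality shows that any violation of the desired bound forces an earlier violation twice as large. No coupling, auxiliary process, or stationary distribution is needed. For $n$ agent types, the argument improves the regret bound from $O(n^{10}/\epsilon)$ to $O(n^3/\epsilon)$, and it allows an arriving agent to choose among its children by any rule.
\end{abstract}

\tableofcontents

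\section{Introduction}

In a dynamic matching market, agents of several types arrive one at a time and wait until a planner pairs them with compatible partners. The planner would like the reward collected by each time to be close to the best reward achievable in hindsight. This is possible when the fluid relaxation has a nondegenerate optimal basic solution. The optimal worst-case regret then has order $\epsilon^{-1}$, where the \emph{general position gap} $\epsilon$ is the smallest basic variable~\cite{KAG24}.

Static priority policies are among the simplest rules for this problem: an arriving agent scans a fixed list of neighboring queues and takes a partner from the first nonempty one. Kerimov, Ashlagi, and Gurvich~\cite{KAG25} showed that one such rule, Tree Priority ($\TP$), has bounded regret when the matches used by the fluid solution form a forest. In general these matches may also form odd cycles. Kerimov, Qian, Yang, and Yu~\cite{KQYY25} extended $\TP$ to this case and proved that the resulting General Priority ($\GP$) policy has regret $O(\epsilon^{-1})$.

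Most of the work in~\cite{KQYY25} concerns the cycles. That proof follows a fluid profile while one large cycle queue drains, and it joins such stages into phases using an auxiliary process with projections. A nonexpansive coupling transfers the estimates to arbitrary initial states. A quadratic drift inequality over long blocks then yields an invariant distribution, and a second use of the coupling returns to the system started empty. With $n$ types, the resulting bound is $O(n^{10}/\epsilon)$, compared with $O(n^3/\epsilon)$ on trees.

We replace all of these steps by one deterministic argument of about a page (Proposition~\ref{prop:cycle}). The starting point is to regard the clockwise neighbor of a cycle vertex as one more child, and its counterclockwise neighbor as its parent. Then $\GP$ serves children first at every vertex, and the recursion from a vertex to its grandchildren, which~\cite{KQYY25} uses on trees, holds on cycles too. On a cycle the recursion never reaches a leaf. We close it using two facts: the cycle is odd, and matches already made on its lowest-rate edge cannot be undone.

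This proves the theorem of~\cite{KQYY25} in full, with the bound $O(n^3/\epsilon)$ on every network. Apart from linear programming duality, the only result we use without proof is the ergodic theorem for Markov chains, which is needed only for positive recurrence.

\subsection{Related literature}

\paragraph{Dynamic matching with bounded regret.}
Regret of order $\epsilon^{-1}$ is also attained by batching~\cite{KAG24}, by the longest-queue policy~\cite{KAG25}, and by sum-of-squares and primal-dual policies~\cite{Gup24,WXY23}. Our Lemmas~\ref{lem:regret} and~\ref{lem:basis} are standard in this literature; see~\cite{KAG25,Gup24}. Our treatment of trees follows~\cite{KQYY25}. Off the cycles, our $Y_i$ is the alternating queue sum of that paper, and sums of this kind go back to~\cite{KAG25}. The tree cases of identity~\eqref{eq:total} and Lemma~\ref{lem:back} are essentially in~\cite{KQYY25}, and Proposition~\ref{prop:tree} is a variant of their Proposition~1. The new part is the analysis of cycles. Comparisons between the rates of cycle edges also appear in~\cite{KQYY25}, where they limit the number of draining stages.

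\paragraph{Priority policies in stochastic matching.}
The choice of priorities matters. A poor choice can destabilize a stabilizable system on a triangle with a pendant edge~\cite{MM16} or on a $5$-cycle~\cite{MP17}. Priority policies are nonexpansive~\cite{MP17,MBM23}, a property that we do not use. Static priorities have also been studied in markets with abandonment, where the goal is a competitive ratio~\cite{ANNS26}.

\paragraph{Sample-path methods for queues.}
Looking back to the last empty time is a classical device~\cite{Loy62}, and our one moment estimate is a form of Kingman's bound~\cite{Kin62}. Affine envelopes for the input come from the network calculus of Cruz~\cite{Cru91}. So does the general idea of handling a cyclic network by bounding a finite-horizon maximum in terms of itself.

\section{Model}\label{sec:model}

We use the model of~\cite{KQYY25}. The set of agent types is $\calA=[n]$, and $\calM$ is a finite set of matches. A match $m$ joins two distinct types and earns $r_m>0$. Let $M\in\{0,1\}^{\calA\times\calM}$ be the incidence matrix of the graph $(\calA,\calM)$.

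Time is discrete and the system starts empty. In each period $t\geq1$ one agent arrives, after which the policy may match or discard agents on the basis of the history so far. The arriving types $\theta_1,\theta_2,\ldots$ are i.i.d.\ with $\Pr(\theta_t=i)=\lambda_i>0$. The vectors $A(t)$, $D(t)$, and $F(t)$ count arrivals, matches, and discards through period $t$, so the queue lengths at the end of that period are
\[
 Q(t)=A(t)-MD(t)-F(t)\geq0.
\]

\subsection{Optimality criterion}

The hindsight benchmark and the \emph{all-time regret} of a policy $\Pi$ are
\begin{align*}
 \calR^*(t)&:=\E\max\{r^\top y: My\leq A(t),\ y\in\mathbb Z_{\geq0}^{\calM}\},\\
 \regret(\Pi,t)&:=\max_{0\leq u\leq t}\bigl(\calR^*(u)-\E[r^\top D(u)]\bigr).
\end{align*}

\subsection{Static planning and the general position gap}

The fluid relaxation, or \emph{static-planning problem}, is
\begin{equation}\label{eq:spp}
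 \max\{r^\top z: Mz+s=\lambda,\ z\geq0,\ s\geq0\}.
\end{equation}

\begin{definition}[General position gap]
The \emph{GPG condition} requires~\eqref{eq:spp} to have an optimal basic solution $(z^*,s^*)$ whose $n$ basic variables are all positive. The smallest of them is denoted by $\epsilon$.
\end{definition}

Fix such a solution. A match $m$ is \emph{active} if $z_m^*>0$, and a type $i$ is \emph{under-demanded} if $s_i^*>0$. The active matches form the \emph{active graph} on $\calA$, which need not be connected. Write $\calA_+$ for the set of under-demanded types and $r_{\max}$ for the largest reward of an active match. The next two standard facts are proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:regret}
If $\Pi$ performs only active matches and discards only types in $\calA_+$, then $\regret(\Pi,t)\leq r_{\max}\max_{u\leq t}\E\norm{Q(u)}$.
\end{lemma}

\begin{lemma}\label{lem:basis}
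Each component of the active graph either is a tree containing exactly one type of $\calA_+$, or contains no type of $\calA_+$ and exactly one cycle, which is odd.
\end{lemma}

\section{Main results}

\subsection{Child-first policies and main results}

Call the types in $\calA_+$ \emph{roots}, and let $\Acyc$ be the set of types lying on cycles of the active graph. Label each cycle clockwise by $\mathbb Z_L$, where $L$ is its length. Every non-root type $i$ is given a \emph{parent} $P(i)$. On a cycle, $P(i):=i-1$. Elsewhere, $P(i)$ is the next vertex on the path from $i$ to the root or cycle of its component. The \emph{children} of $i$ are $\calC(i):=\{c:P(c)=i\}$. In particular, and unlike in~\cite{KQYY25}, the children of a cycle type $i$ include $i+1$. Each active match equals $\{i,P(i)\}$ for exactly one $i$.

\begin{definition}[Child-first policy]
A policy is \emph{child-first} if its only action in each period is the following, where $i$ is the arriving type.
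\begin{itemize}
 \item If some child of $i$ has a nonempty queue, the arrival is matched with an agent from one such queue.
 \item Otherwise, if $i$ is a root, the arrival is discarded.
 \item Otherwise, the arrival is matched with a waiting agent of type $P(i)$ or joins queue $i$.
\end{itemize}
\end{definition}

The policy $\GP$ of~\cite{KQYY25} is the child-first policy that scans the children in a fixed order, with $i+1$ last when $i\in\Acyc$, and that matches with the parent in the third case whenever it can. On a tree it is the policy $\TP$.

\begin{theorem}[Child-first policies]\label{thm:queue}
Under the GPG condition, every child-first policy satisfies
\[
 \sup_{t\geq0}\E\norm{Q(t)}\leq 256\,n^3/\epsilon.
\]
\end{theorem}

This yields the main theorem of~\cite{KQYY25} (their Theorem~2, which contains their Theorem~1 on $\TP$) with an explicit constant.

\begin{theorem}[General Priority]\label{thm:main}
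Assume the GPG condition. Then $\regret(\GP,t)\leq256\,r_{\max}n^3/\epsilon$ for all $t\geq0$. Moreover, under $\GP$ the Markov chain $Q$ is irreducible and positive recurrent on the set of states that it can reach from the empty state.
\end{theorem}

\subsection{Technical overview}

This subsection is informal and is not used in the proofs. Let $V_i$ be the \emph{surplus} of the edge $\{i,P(i)\}$: the number of matches made on it, minus the number that the optimal basis prescribes for the realized arrivals. It turns out to be enough to bound $Y_i=Q_i+V_i$ from above.

\paragraph{Trees.}
Ignore arrival fluctuations for the moment. While some child of $i$ has a nonempty queue, $Y_i$ falls at least at the planned rate $\rho_i\geq\epsilon$ of that edge. When the queues of all children are empty, $Y_i$ equals the total surplus of the grandchildren of $i$. A large $Y_i$ therefore points to an earlier and larger surplus two levels down. On a tree this descent ends at the leaves.

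\paragraph{Cycles.}
On a cycle, a positive value $Y_i(t)=y$ is traced back through the surpluses of $i+2,i+4,\ldots$, and each skipped type has a matching deficit at the moment it is skipped. Let $b$ be the type with the smallest rate on the cycle. Since the cycle is odd, the trace skips $b$ at some time $v$ and lands on $b$ at some time $u\leq v$. Hence
\[
 V_b(u)\geq y+\rho_b(t-u)\qquad\text{and}\qquad V_b(v)\leq-y.
\]
But matches are never undone, so $V_b$ falls at rate at most $\rho_b$, a contradiction. When fluctuations are included, the same inequalities show that any excess of $Y$ over a suitable affine envelope was preceded by an excess twice as large. On a finite horizon, there can then be no excess at all.

\section{Analysis}

Fix a child-first policy and a horizon $T$. Until Section~\ref{sec:finish}, all times are integers in $[0,T]$, and every statement other than the expectation bound in Lemma~\ref{lem:envelope} holds for each arrival sequence.

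\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Basis coordinates.}
Assign to each non-root type $i$ the basic variable $\rho_i:=z^*_{\{i,P(i)\}}$, and let $N_i(t):=D_{\{i,P(i)\}}(t)$. For a root $i$, let $\rho_i:=s_i^*$ and $N_i(t):=F_i(t)$. With this indexing, column $i$ of the basis matrix $B$ is $\e_i+\e_{P(i)}$ for a non-root and $\e_i$ for a root. Thus $B\rho=\lambda$ and $Q=A-BN$, every $\rho_i$ is at least $\epsilon$, and every $N_i$ is nondecreasing. Define
\[
 Z:=B^{-1}A,\qquad V:=N-Z,\qquad Y:=Q+V.
\]
Since $Q\geq0$ and $Q=-BV$, at all times we have
\begin{equation}\label{eq:balance}
 V_i\leq Y_i=-\sum_{c\in\calC(i)}V_c.
\end{equation}
Every non-root type is the child of exactly one type, so $\sum_{i\in\calA}Y_i=-\sum_{i\notin\calA_+}V_i$. Root queues are always empty, and therefore
\begin{equation}\label{eq:total}
 \norm{Q}=\sum_{i\notin\calA_+}(Y_i-V_i)=\sum_{i\notin\calA_+}Y_i+\sum_{i\in\calA}Y_i.
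\end{equation}

\paragraph{An envelope for the arrivals.}
The process $\xi_i(t):=Z_i(t)-\rho_it$ is a centered random walk. Put $\delta:=\epsilon/(8n)$ and
\[
 H_i:=\max_{0\leq u\leq T}\bigl\{2|\xi_i(T)-\xi_i(u)|-\delta(T-u)\bigr\},\qquad
 w_i(t):=H_i+\delta(T-t),\qquad W:=\sum_{i\in\calA}w_i.
\]
Each $w_i$ is nonnegative and decreasing, and $|\xi_i(T)-\xi_i(t)|\leq w_i(t)/2$. Hence, for $u\leq t$,
\begin{align}
 |Z_i(t)-Z_i(u)-\rho_i(t-u)|&\leq w_i(u),\label{eq:noise}\\
 8\bigl(W(u)-W(t)\bigr)&=\epsilon(t-u).\label{eq:slope}
\end{align}
The following estimate is Kingman's bound applied to the walks $\pm\xi_i$. Appendix~\ref{app:envelope} gives a direct proof.

\begin{lemma}\label{lem:envelope}
$\E W(T)\leq32n^2/\epsilon$.
\end{lemma}

\paragraph{One step back in time.}
The next lemma is the only place where the priority given to children enters the queue bound.

\begin{lemma}\label{lem:back}
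For every type $i$ and time $t$, there is a time $u\leq t$ such that
\begin{align}
 Y_i(t)+\rho_i(t-u)&\leq w_i(u)-\sum_{c\in\calC(i)}V_c(u),\label{eq:back}\\
 -V_c(u)&=\sum_{g\in\calC(c)}V_g(u)\qquad\text{for every }c\in\calC(i).\label{eq:empty}
\end{align}
\end{lemma}

\begin{proof}
Let $u$ be the last time in $[0,t]$ at which $Q_c=0$ for all $c\in\calC(i)$. It exists because $Q(0)=0$. For each child $c$ we have $V_c(u)=Y_c(u)$, so~\eqref{eq:balance} gives~\eqref{eq:empty}.

The quantity
\[
 Y_i+Z_i=Q_i+N_i=A_i-\sum_{c\in\calC(i)}N_c
\]
increases only when a type-$i$ agent arrives and is not matched with a child. The queues of all children are empty at the end of such a period, so no such period lies in $(u,t]$. Thus $Y_i(t)+Z_i(t)-Z_i(u)\leq Y_i(u)$, and~\eqref{eq:back} follows from~\eqref{eq:noise} and~\eqref{eq:balance}.
\end{proof}

\subsection{Analysis of the trees}

Let $\calG(i):=\{g\notin\Acyc:P(P(g))=i\}$ be the set of off-cycle grandchildren of $i$. Placing the types of $\calG(i)$ directly below $i$, for every $i$, defines a forest on $\calA$ in which each cycle type is at the top of its own tree. Let $W_i$ be the sum of $w_j$ over $j=i$ and all $j$ below $i$ in this forest. Then
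\begin{equation}\label{eq:weights}
 W_i=w_i+\sum_{g\in\calG(i)}W_g,\qquad 0\leq W_i\leq W,\qquad \sum_{i\in\Acyc}W_i\leq W.
\end{equation}
Each $W_i$ is a decreasing affine function of time with slope at least $-n\delta=-\epsilon/8$.

\begin{proposition}[Off-cycle types]\label{prop:tree}
If $i\notin\Acyc$, then $V_i(t)\leq Y_i(t)\leq W_i(t)$ for all $t$.
\end{proposition}

\begin{proof}
All grandchildren of $i$ belong to $\calG(i)$. By induction from the bottom of the forest, we may assume the claim for them, if there are any. Substituting~\eqref{eq:empty} into~\eqref{eq:back} gives
\[
 Y_i(t)\leq w_i(u)+\sum_{g\in\calG(i)}V_g(u)-\epsilon(t-u)\leq W_i(u)-\epsilon(t-u)\leq W_i(t).\qedhere
\]
\end{proof}

\subsection{Analysis of the cycles}

\begin{proposition}[Cycle types]\label{prop:cycle}
If $i\in\Acyc$, then $Y_i(t)\leq4W(t)$ for all $t$.
\end{proposition}

\begin{proof}
Fix a cycle, labeled by $\mathbb Z_L$, and let $b$ minimize $\rho_j$ over $j\in\mathbb Z_L$. Choose $(i,t)$ attaining
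\[
 \Phi:=\max_{i\in\mathbb Z_L,\ 0\leq t\leq T}\bigl\{Y_i(t)-4W(t)\bigr\}.
\]
We show that $2\Phi\leq\Phi$, which gives $\Phi\leq0$ as required.

\medskip\noindent\emph{Step 1: one move along the cycle.}
For every $j\in\mathbb Z_L$ and time $\tau$, the time $\tau'\leq\tau$ provided by Lemma~\ref{lem:back} satisfies
\begin{equation}\label{eq:move}
 Y_j(\tau)+\rho_b(\tau-\tau')\leq W_j(\tau')+\min\bigl\{V_{j+2}(\tau'),\,-V_{j+1}(\tau')\bigr\}.
\end{equation}
To get the first term of the minimum, substitute~\eqref{eq:empty} into~\eqref{eq:back} for every child of $j$. To get the second, substitute it for every child except $j+1$. In both cases the other terms on the right are $w_j$ and a sum of $V_g$ over a subset of $\calG(j)$. These total at most $W_j$, by Proposition~\ref{prop:tree} and~\eqref{eq:weights}. On the left we used $\rho_b\leq\rho_j$.

\medskip\noindent\emph{Step 2: at most two rounds.}
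Let $t_0:=t$, and let $t_{k+1}\leq t_k$ be the time $\tau'$ in~\eqref{eq:move} for $j=i+2k$ and $\tau=t_k$. Chain these inequalities using $V\leq Y$. Since each $W_j$ is decreasing, for every $k\geq1$ we obtain
\begin{equation}\label{eq:chain}
 Y_i(t)+\rho_b(t-t_k)\leq\sum_{h=0}^{k-1}W_{i+2h}(t_k)+\min\bigl\{V_{i+2k}(t_k),\,-V_{i+2k-1}(t_k)\bigr\}.
\end{equation}
Because $L$ is odd, any $L$ consecutive terms of $i,i+2,i+4,\ldots$ contain each element of $\mathbb Z_L$ exactly once. So we can choose $1\leq k\leq L$ with $i+2k-1\equiv b$, and $L<\ell\leq2L$ with $i+2\ell\equiv b$. By~\eqref{eq:weights}, the sum in~\eqref{eq:chain} is at most $W(t_k)$ at index $k$ and at most $2W(t_\ell)$ at index $\ell$. Put $v:=t_k$ and $u:=t_\ell$. Then $u\leq v\leq t$ and $W(v)\leq W(u)$, so
\begin{align}
 Y_i(t)+\rho_b(t-v)&\leq W(u)-V_b(v),\label{eq:skip}\\
 Y_i(t)+\rho_b(t-u)&\leq2W(u)+V_b(u).\label{eq:land}
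\end{align}

\medskip\noindent\emph{Step 3: the excess doubles.}
Since $N_b$ is nondecreasing, \eqref{eq:noise} gives
\begin{equation}\label{eq:slow}
 V_b(u)-V_b(v)\leq Z_b(v)-Z_b(u)\leq\rho_b(v-u)+W(u).
\end{equation}
The sum of~\eqref{eq:skip}, \eqref{eq:land}, and~\eqref{eq:slow} is $2Y_i(t)+2\rho_b(t-v)\leq4W(u)$, so $Y_i(t)\leq2W(u)$. Adding this to~\eqref{eq:land} and using $V_b\leq Y_b$ yields
\[
 2Y_i(t)+\rho_b(t-u)\leq4W(u)+Y_b(u).
\]
Finally, $\rho_b(t-u)\geq8W(u)-8W(t)$ by~\eqref{eq:slope}. Hence
\[
 2\Phi=2Y_i(t)-8W(t)\leq Y_b(u)-4W(u)\leq\Phi.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:queue} and~\ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
Propositions~\ref{prop:tree} and~\ref{prop:cycle} give $Y_i(T)\leq4W(T)$ for every type $i$. By~\eqref{eq:total}, every arrival sequence satisfies
\[
 \norm{Q(T)}\leq8nW(T).
\]
Lemma~\ref{lem:envelope} now gives $\E\norm{Q(T)}\leq256n^3/\epsilon$, and $T$ was arbitrary.
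\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The regret bound follows from Theorem~\ref{thm:queue} and Lemma~\ref{lem:regret}, for $\GP$ as for any other child-first policy.

Under $\GP$, the process $Q$ is a time-homogeneous Markov chain. In a nonzero reachable state, some non-root queue $i$ is nonempty, and an arrival of type $P(i)$ lowers $\norm{Q}$ by one. Every reachable state therefore leads back to the empty state, so the reachable states form a closed irreducible class.

The ergodic theorem~\cite[Theorem~1.10.2]{Nor97} states that the fraction of time an irreducible chain spends in a state converges almost surely to the reciprocal of that state's mean return time. If the class were not positive recurrent, all these limits would be zero. By bounded convergence, the expected fraction of time spent in the finite set $\{q\in\mathbb Z_{\geq0}^n:\norm{q}\leq512n^3/\epsilon\}$ would then tend to zero. But by Theorem~\ref{thm:queue} and Markov's inequality, $Q(t)$ lies in this set with probability at least $1/2$ for every $t$.
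\end{proof}

\appendix

\section{Deferred proofs in Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Let $p$ be an optimal solution of the dual of~\eqref{eq:spp}, so that $p\geq0$ and $M^\top p\geq r$. By complementary slackness, $p$ vanishes on $\calA_+$, and $p_i+p_j=r_m$ for every active match $m=\{i,j\}$. A type outside $\calA_+$ has $\lambda_i>0=s_i^*$ and hence lies on an active match. Thus $p_i\leq r_{\max}$ for all $i$.

Any $y\geq0$ with $My\leq A(u)$ has $r^\top y\leq p^\top My\leq p^\top A(u)$. The assumptions on $\Pi$ give $p^\top F(u)=0$ and
\[
 r^\top D(u)=p^\top MD(u)=p^\top A(u)-p^\top Q(u).
\]
Hence $r^\top y-r^\top D(u)\leq p^\top Q(u)\leq r_{\max}\norm{Q(u)}$. Maximize over $y$ and take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
The basis matrix consists of the columns $\e_i+\e_j$ for active matches $\{i,j\}$ and the columns $\e_i$ for $i\in\calA_+$. It is invertible and splits into one block for each component, so every block is square. A component with $k$ vertices thus has $k$ columns, of which at least $k-1$ are edges. If exactly $k-1$ are edges, the component is a tree with one type of $\calA_+$. If all $k$ are edges, it has no type of $\calA_+$ and exactly one cycle. This cycle is odd, because the alternating sum of the columns around an even cycle is zero.
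\end{proof}

\section{Proof of Lemma~\ref{lem:envelope}}\label{app:envelope}

We first check that all entries of $B^{-1}$ lie in $[-1,1]$. Multiplying by $B$ verifies that
\[
 B^{-1}\e_j=
 \begin{cases}
  \e_j,&j\text{ is a root},\\[2pt]
  \frac12\sum_{k=0}^{L-1}(-1)^k\e_{j-k},&j\text{ lies on a cycle of (odd) length }L,\\[2pt]
  \e_j-B^{-1}\e_{P(j)},&\text{otherwise}.
 \end{cases}
\]
In the last case $j$ is not among $P(j),P(P(j)),\ldots$. Induction on the distance to the root or cycle therefore shows that $B^{-1}\e_j$ is supported on $j,P(j),P(P(j)),\ldots$ and has entries in $[-1,1]$.

It follows that the increments $Z_i(t)-Z_i(t-1)=(B^{-1})_{i,\theta_t}$ are i.i.d., with mean $\rho_i$ and variance at most $1-\rho_i^2$. Reading time backward from $T$, we see that $H_i$ is the larger of two variables, one for each sign of $\xi_i(T)-\xi_i(u)$. Each is distributed as $G_T$, where
\[
 G_k:=\max_{0\leq h\leq k}(X_1+\cdots+X_h)\geq0
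\]
and $X_0,X_1,X_2,\ldots$ are i.i.d.\ copies of $\pm2\xi_i(1)-\delta$ with the corresponding sign. These variables are bounded and have mean $-\delta$. Since $\delta\leq\rho_i$, their second moment is at most $4(1-\rho_i^2)+\delta^2\leq4$.

Now $G_T\leq G_{T+1}$, and $G_{T+1}$ has the same law as $\max\{0,X_0+G_T\}$. Hence
\[
 \E G_T^2\leq\E(X_0+G_T)^2\leq\E G_T^2-2\delta\,\E G_T+4,
\]
so $\E G_T\leq2/\delta$. Thus $\E H_i\leq4/\delta$, and $\E W(T)=\sum_i\E H_i\leq4n/\delta=32n^2/\epsilon$. \qed

\end{document}
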